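\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Sharp asymptotics through conifold transitions]{Stability and sharp asymptotics of Hermitian-Yang-Mills metrics through conifold transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\dvol}{d{\rm vol}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
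\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Let $X\to\underline X\leadsto X_t$ be a conifold transition. When $X$ is a K\"ahler Calabi-Yau threefold, Collins-Picard-Yau constructed Hermitian-Yang-Mills metrics on $T^{1,0}X_t$ which approach the Candelas-de la Ossa metric, at an unspecified rate, on shrinking neighborhoods of the vanishing cycles. We find the optimal rate and the leading term of the error. On a neighborhood of fixed size the error is $O(r^{\mu_1})$, where $r$ is the conical radius and $\mu_1=0.4529\ldots$ is an explicit algebraic number. We also remove the K\"ahler hypothesis, and we prove that stability passes through the transition for every coherent family of bundles with trivial determinant.
\end{abstract}

\maketitle

\section{Introduction}

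Let $X$ be a compact, connected complex threefold with trivial canonical bundle. A conifold transition $X\to\underline X\leadsto X_t$ contracts disjoint $(-1,-1)$ curves $C_1,\dots,C_N$ to nodes $p_1,\dots,p_N$, and then deforms $\underline X=X_0$ in a proper family $\X\to\Delta$ whose other fibers are smooth \cite{Fried}. Near $p_i$ the total space has coordinates $z\in\mathbb C^4$ in which $X_t$ is
\[
V_t=\{z_1^2+z_2^2+z_3^2+z_4^2=t\}.
\]
We write $r=\|z\|^{2/3}$, and $g_{co,t}$ for the Ricci-flat K\"ahler metric of Candelas-de la Ossa \cite{CO} on $V_t$. We assume that $K_{\X}$ is trivial, and fix the resulting holomorphic volume forms $\Omega_t$. If $H^1(X,\mathcal O)=0$, this is automatic after shrinking $\Delta$.

Reid \cite{Reid} suggested that such transitions connect all Calabi-Yau threefolds. Since $X_t$ need not be K\"ahler, one looks for a substitute for the Ricci-flat metric. A candidate is the Strominger system \cite{Strom} for a hermitian metric $g$ and a metric $H$ on a holomorphic bundle:
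\begin{gather}
d(\|\Omega\|_\omega\,\omega^2)=0,\label{eq: bal}\\
\omega^2\wedge F_H=0,\label{eq: hym}\\
\ddb\omega-\frac{\alpha'}4\left(\Tr Rm_g\wedge Rm_g-\Tr F_H\wedge F_H\right)=0.\label{eq: anom}
\end{gather}

Suppose for the moment that $X$ is K\"ahler with finite fundamental group. Fu-Li-Yau \cite{FLY} constructed balanced metrics on $X_t$, and hence solutions of \eqref{eq: bal}. Chuan \cite{Chuan} solved the Hermitian-Yang-Mills equation \eqref{eq: hym} for families of bundles which are trivial near the nodes. Collins-Picard-Yau \cite[Theorem 1.1]{CPY} solved it on $T^{1,0}X_t$, and showed that for some $\lambda>0$ the solution satisfies
\begin{equation}\label{eq: CPY}
|\nabla^k(H_t-d_ig_{co,t})|_{g_{co,t}}\leq C_k|t|^\lambda r^{-k}\quad\text{on }\{r\leq|t|^{1/(3+\lambda)}\}.
\end{equation}
Friedman-Picard-Suan \cite{FPS} later proved Gromov-Hausdorff continuity of these metrics through the transition.

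The exponent in \eqref{eq: CPY} comes from an iteration modeled on \cite{JSW} and is not explicit, and the region shrinks to a point as $t\to0$. Moreover, the K\"ahler hypothesis prevents one from applying the theorem a second time. Our main theorem addresses these three points. Let $x_1=0.5042\ldots$ be the smallest root of $x^3-13x^2+42x-18$, and put
\[
\mu_1=2\sqrt{1+x_1}-2=0.4529\ldots,\qquad \mu_2=2\sqrt2-2=0.8284\ldots.
\]
We will see that these are the two smallest positive growth rates of harmonic trace-free hermitian endomorphisms of $T^{1,0}V_0$. Those of rate $\mu_1$ are $r^{\mu_1}\sigma$, with $\sigma$ in a six-dimensional real vector space $\W$. Each has a harmonic counterpart $\Sigma_t\sigma$ on $V_t$.

We allow any \emph{conical family} of hermitian metrics $g_t$ of rate $\kappa>0$. This means that $g_t$ converges away from the nodes to a Gauduchon metric $g_0$, and that $g_t=c_ig_{co,t}+O(r^\kappa)$ near $p_i$; see Definition~\ref{defn: conical}. The limit $g_0$ defines a degree, and hence a notion of slope stability, on $X$.

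\begin{thm}\label{thm: main}
Let $X\to\underline X\leadsto X_t$ be a conifold transition, with $X$ not necessarily K\"ahler. Let $g_t$ be a conical family of rate $\kappa>\mu_1$ such that $T^{1,0}X$ is $g_0$-stable. Then for small $t\neq0$ the bundle $T^{1,0}X_t$ is stable, and carries a metric $H_t$ with $\omega_t^2\wedge F_{H_t}=0$ and $\|\Omega_t\|_{H_t}=1$. There are constants $d_i,C_k>0$, independent of $t$, such that
\begin{equation}\label{eq: sharp}
|\nabla^k(H_t-d_ig_{co,t})|_{g_{co,t}}\leq C_k\,r^{\mu_1-k}
\end{equation}
on a fixed neighborhood of $p_i$, for all $k\geq0$. More precisely, if $\mu_1<\beta<\min\{\kappa,\mu_2\}$, then there are $\sigma_{i,t}\in\W$ with
\begin{equation}\label{eq: expansion}
\big|\nabla^k\big(d_i^{-1}g_{co,t}^{-1}H_t-I-\Sigma_t\sigma_{i,t}\big)\big|_{g_{co,t}}\leq C_{k,\beta}\,r^{\beta-k}.
\end{equation}
As $t\to0$, $\sigma_{i,t}$ converges to an element $\sigma_i\in\W$ determined by $g_0$.
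\end{thm}

In the setting of \cite{CPY}, the Fu-Li-Yau metrics satisfy the hypotheses with $\kappa=1$. The next theorem shows that $\mu_1$ is optimal, for every transition to which Theorem~\ref{thm: main} applies.

\begin{thm}\label{thm: optimal}
In the setting of Theorem~\ref{thm: main}, the following hold.
\begin{itemize}
\item[$(i)$] If $\sigma_i\neq0$, there is $A>1$ such that for all $d>0$
\[
\max_{r=\rho}|H_t-d\,g_{co,t}|_{g_{co,t}}\geq A^{-1}\rho^{\mu_1}\quad\text{whenever } A|t|^{1/3}\leq\rho\leq A^{-1}.
\]
\item[$(ii)$] The coefficients $(\sigma_1,\dots,\sigma_N)$ can be given any value in $\W^N$ by replacing $\omega_t^2$ with $\omega_t^2+\ddb\gamma|_{X_t}$. Here $\gamma$ is a real $(1,1)$ form on $\X$ with compact support in an arbitrarily small punctured neighborhood of the nodes, and the change in $g_t$ is arbitrarily small in $C^0$. The new family again satisfies the hypotheses of Theorem~\ref{thm: main}.
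\end{itemize}
\end{thm}

\begin{rk}
It follows that \eqref{eq: CPY} holds whenever $\lambda(3+\lambda)\leq\mu_1$, that is, for
\[
0<\lambda\leq\tfrac12\big(\sqrt{9+4\mu_1}-3\big)=0.1440\ldots,
\]
and fails for every larger $\lambda$ if $\sigma_i\neq0$. Applied to the Fu-Li-Yau metrics, the perturbation in $(ii)$ gives balanced metrics in the same Bott-Chern class, unchanged near the vanishing cycles. We do not compute $\sigma_i$ for any particular choice of the cutoff functions in \cite{FLY}.
\end{rk}

The existence statement is a case of a theorem about arbitrary gauge bundles. It requires no local model for the bundle at the nodes.

\begin{thm}\label{thm: bundles}
Let $\E$ be a coherent sheaf on $\X$ which is locally free with trivial determinant away from the nodes. Let $\hat E=(\pi^*(\E|_{X_0}))^{**}$, where $\pi:X\to\underline X$ is the contraction. Let $g_t$ be a conical family of any rate $\kappa>0$, and suppose that $\hat E$ is $g_0$-stable. Then $E_t=\E|_{X_t}$ is stable for small $t\neq0$. Its Hermitian-Yang-Mills metrics $H_t$, normalized by $\det H_t=1$, converge smoothly away from the nodes to a Hermitian-Yang-Mills metric $H_0$ which depends only on $g_0$.
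\end{thm}

The degree function of every Gauduchon metric on $X$ comes from a conical family (Proposition~\ref{prop: gluing}). We obtain the following statement, which can be iterated along a chain of transitions.

\begin{cor}
If $T^{1,0}X$ is stable with respect to some Gauduchon metric, then so is $T^{1,0}X_t$ for all small $t\neq0$.
\end{cor}

Degenerations of Hermitian-Yang-Mills connections in projective families were studied by Chen-Wentworth \cite{CW}. Pan studied Gauduchon metrics in smoothings \cite{Pan1} and Hermite-Einstein metrics on a fixed non-K\"ahler variety \cite{Pan2}. Our proof of Theorem~\ref{thm: bundles} uses no gluing of bundle metrics. It combines the compactness argument of Uhlenbeck-Yau \cite{UY}, as used in \cite{Bruasse, Chuan, CPY}, with semipositive reference metrics of the kind used in \cite{CGNPPW, Pan2}.

We do not solve \eqref{eq: anom}, whose solvability through conifold transitions is open; see \cite{FGF}. We do show that $\sigma_i$ controls the leading term of its failure near the vanishing cycles (Corollary~\ref{cor: anomaly}).

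The paper is organized as follows. Section~\ref{sec: geo} collects background. Section~\ref{sec: hym} proves Theorem~\ref{thm: bundles}. Section~\ref{sec: spec} computes the bottom of the spectrum on the link of the conifold. Section~\ref{sec: decay} proves Theorem~\ref{thm: main}, and Section~\ref{sec: pert} proves Theorem~\ref{thm: optimal}. The appendix constructs conical families without a K\"ahler hypothesis.

\section{The geometry of conifold transitions}\label{sec: geo}

After rescaling $t$, we may assume that the chart at $p_i$ contains $U_i=\{r\leq3\}$. Extend $r$ smoothly so that $r>3$ outside these sets. Let
\[
\X^\circ=\X\setminus\{p_1,\dots,p_N\},\qquad X^\circ=X_0\cap\X^\circ=X\setminus\textstyle\bigcup_iC_i .
\]
Convergence as $t\to0$ on compact subsets of $X^\circ$ refers to smooth local trivializations of $\X^\circ\to\Delta$. For a hermitian metric $g$ we write $\Delta_g=g^{j\bar k}\del_j\del_{\bar k}$.

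\subsection{Metric geometry of the local models}
We normalize $g_{co,t}$ so that $\omega_{co,0}=\frac12\ddb r^2$ and $g_{co,0}=dr^2+r^2g_L$, where $L=V_0\cap\{r=1\}$. Near the nodes, norms and covariant derivatives are those of $g_{co,t}$. We write $T=O(r^a)$ if $|\nabla^kT|\leq C_kr^{a-k}$ for all $k$, uniformly in $t$. The following facts can be found in \cite{CO}, \cite[Proposition 5.9]{CH} and \cite[Section 2]{CPY}.

\smallskip
$\bullet$ The volume form of $g_{co,t}$ is a fixed multiple of $\ii\,\Omega_{co,t}\wedge\overline{\Omega}_{co,t}$, where $\Omega_{co,t}=d^4z/dt$.

$\bullet$ The map $z\mapsto\zeta z$ is a homothety $V_t\to V_{\zeta^2t}$ which multiplies lengths, and $r$, by $|\zeta|^{2/3}$. We write $S_\rho(z)=\rho^{3/2}z$.

$\bullet$ The map $\Phi_t(z)=z+t\bar z/(2\|z\|^2)$ identifies the ends of $V_0$ and $V_t$. On $\{r^3\geq2|t|\}$ the metrics and complex structures then differ by $|t|\,O(r^{-3})$.

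$\bullet$ Each point $x\neq0$ of $V_t$ is the center of a holomorphic chart of uniform size in which $r(x)^{-2}g_{co,t}$ is uniformly equivalent to the Euclidean metric, with uniform bounds on all derivatives.

\smallskip
For $a>0$ the function $r^a$ is strictly plurisubharmonic on $\mathbb C^4\setminus\{0\}$. By scaling and compactness of the unit sphere, there is $c_a>0$ such that
\begin{equation}\label{eq: barrier}
\ddb r^a\geq c_a\,r^{a-2}\omega_{co,t}\quad\text{on every }V_t .
\end{equation}

\subsection{Conical families}

\begin{defn}\label{defn: conical}
Let $t$ range over a subset of $\Delta\setminus\{0\}$ accumulating at $0$. Hermitian metrics $g_t$ on $X_t$ form a conical family of rate $\kappa>0$ if
\begin{itemize}
\item[$(i)$] as $t\to0$ they converge smoothly on compact subsets of $X^\circ$ to a hermitian metric $g_0$ with $\del\dbar\omega_0^2=0$;
\item[$(ii)$] there are constants $c_i>0$ with $g_t-c_ig_{co,t}=O(r^\kappa)$ on $X_t\cap U_i$.
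\end{itemize}
\end{defn}

We may always assume $\kappa\leq1$. For small $t$, the metrics $g_t$ and $g_{co,t}$ are uniformly equivalent on $X_t\cap U_i$.

Near $C_i$, use a base coordinate $x$ and fiber coordinates $u,v$ on $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$. By homogeneity,
\begin{equation}\label{eq: smoothforms}
|dx|_{g_{co,0}}\leq Cr^{-1},\qquad |du|_{g_{co,0}}+|dv|_{g_{co,0}}\leq Cr^{1/2}.
\end{equation}
Also $\dvol_{g_0}$ is comparable to a smooth volume form on $X$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\eta_\delta=1-\chi(r/\delta)$. The form $\ddb(\eta_\delta\omega_0^2)$ has norm at most $C\delta^{-2}$ and is supported on a set of volume at most $C\delta^6$. Hence
\begin{equation}\label{eq: cutoff}
\Big|\int_{X^\circ}\varphi\,\ddb(\eta_\delta\omega_0^2)\Big|\leq C\delta\,\|\varphi\|_{L^2(X)} .
\end{equation}
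If $\G$ is a line bundle on $X$ and $\theta=\ii F$ is the curvature form of a smooth metric on it, we set
\[
\deg_{g_0}\G=\int_{X^\circ}\theta\wedge\omega_0^2 .
\]
The integral converges by \eqref{eq: smoothforms}, and it is independent of the metric by \eqref{eq: cutoff}. Stability with respect to $g_0$ is defined as usual from this degree.

In the setting of \cite{CPY}, the Fu-Li-Yau metrics differ from $c_ig_{co,t}$ by $|t|^{2/3}O(1)$ on a fixed neighborhood of $p_i$, and they converge elsewhere to a balanced metric \cite[Sections 2.3 and 6.1]{CPY}. Since $|t|\leq r^3$, they form a conical family of rate $1$. By \cite[Section 3.2]{CPY}, $\deg_{g_0}$ is the degree of a Ricci-flat K\"ahler metric on $X$, for which $T^{1,0}X$ is stable. In general we have the following result, proved in the appendix.

\begin{prop}\label{prop: gluing}
For every Gauduchon metric $\omega$ on $X$ there is a conical family of rate $1$ with $\deg_{g_0}=\deg_\omega$.
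\end{prop}

\begin{lem}\label{lem: liouville}
Suppose that $\Delta_{g_0}w+\langle b,\nabla w\rangle\geq0$ on $X^\circ$, where $b$ is smooth with $|b|\leq Cr^{\kappa-1}$, and that $w\leq C(1+|\log r|)$. Then $w$ is constant.
\end{lem}

\begin{proof}
On the cone $2\Delta_{g_{co,0}}r^{-1}=-3r^{-3}$, so $r^{-1}$ is a supersolution on some set $\{r\leq r_0\}$. Apply the maximum principle to $w-\epsilon r^{-1}$ and let $\epsilon\to0$. This gives $\sup_{r\leq r_0}w=\max_{r=r_0}w$. Thus $w$ attains its supremum on $X^\circ$, and the strong maximum principle applies.
\end{proof}

By Gauduchon's theorem \cite{Gau} there is $f_t>0$, unique up to scale, with $\del\dbar(f_t\omega_t^2)=0$. Stability on $X_t$ refers to this Gauduchon metric. Equation \eqref{eq: hym} depends only on the conformal class.

\begin{lem}\label{lem: factor}
Normalize $f_t$ to equal $1$ at a point converging to a point of $X^\circ$. Then $f_t\to1$ smoothly on compact subsets of $X^\circ$.
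\end{lem}

\begin{proof}
The equation has the form $P_tf_t=0$, where $P_t=\Delta_{g_t}+\langle b,\nabla\,\cdot\,\rangle+c$ with $|b|\leq Cr^{\kappa-1}$ and $|c|\leq Cr^{\kappa-2}$. The Harnack inequality bounds $f_t$ on compact subsets of $X^\circ$. By \eqref{eq: barrier}, the function $w=1-r^{\kappa/2}$ satisfies $P_tw<0$ and $w\geq\frac12$ on a fixed set $\{r\leq r_0\}$. Hence $f_t/w$ has no interior maximum there, and $f_t\leq C$ on $X_t$. By the Schauder estimates, every sequence subconverges to a bounded solution of $P_0f=0$. As $g_0$ is Gauduchon, $P_0$ has no term of order zero, and Lemma~\ref{lem: liouville} gives $f=1$.
\end{proof}

\subsection{Notation and basic estimates}
Put $\hat F_H=\ii\Lambda_\omega F_H$. Let $K,H$ be two metrics on a holomorphic bundle, let $h=K^{-1}H$, and let $\del_K$ be the $(1,0)$ part of the Chern connection of $K$. Then $F_H=F_K+\dbar(h^{-1}\del_Kh)$. If $\hat F_H=0$, we have the standard pointwise inequalities \cite{UY, LT}
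\begin{align}
a^{-1}\Delta_g\Tr h^a&\geq|h^{-a/2}\del_Kh^a|^2+\Tr(h^a\hat F_K),\qquad 0<a\leq1,\label{eq: UY}\\
\Delta_g\log\Tr h&\geq-|\hat F_K|.\label{eq: logtr}
\end{align}

For K\"ahler metrics the next lemma is due to Bando-Siu \cite{BS}.

\begin{lem}\label{lem: interior}
Let $g$ be a hermitian metric on the unit ball of $\mathbb C^3$, uniformly equivalent to the Euclidean metric and with bounded derivatives. If $A^{-1}\leq H\leq A$ is a matrix-valued solution of $\hat F_H=0$, then all derivatives of $H$ are bounded on the half ball, in terms of $A$ and the bounds for $g$.
\end{lem}

\begin{proof}
The equation is $\Delta_gH=g^{j\bar k}\del_{\bar k}H\,H^{-1}\del_jH$, so it suffices to bound the gradient. If no bound holds, rescale at a maximum point of $(1-|z|)|\nabla H|$ on a slightly smaller ball. In the limit we obtain a nonconstant solution $A^{-1}\leq H\leq A$ on flat $\mathbb C^3$.

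Each function $H(v,v)$ is then bounded and subharmonic, so its mean over large balls tends to its supremum. Hence there is a constant matrix $H_\infty\geq H$ such that the mean of $|H_\infty-H|$ tends to zero. The function $\log\det H$ is bounded and harmonic, so it equals $\log\det H_\infty$. This forces $H=H_\infty$, a contradiction.
\end{proof}

\section{Hermitian-Yang-Mills metrics on the smoothings}\label{sec: hym}

In this section we prove Theorem~\ref{thm: bundles}. Let $n$ be the rank of $\E$ and let $E_0=\E|_{X^\circ}$. On $X_t$ we work with the Gauduchon metric $f_t^{1/2}g_t$, which converges to $g_0$ on compact sets by Lemma~\ref{lem: factor}. Nothing else about it will be used.

\subsection{Reference metrics}
Near each node choose a surjection $\mathcal O^m\to\E$. Let $K$ be a smooth metric on $\E|_{\X^\circ}$ which equals the quotient metric on $\{r\leq r_1\}$. Quotients of flat bundles have semipositive curvature, so
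\begin{equation}\label{eq: positive}
\hat F_K\geq0\quad\text{on }X_t\cap\{0<r\leq r_1\},\text{ for all }t.
\end{equation}

We use two standard results. The first is the Chern-Weil formula \cite{UY, LT, Bruasse}. Let $Q$ be a torsion-free quotient of a hermitian bundle, and let $P$ be the orthogonal projection onto the complement of the kernel. Then $P\in W^{1,2}_{loc}$ and $P\dbar P=0$, and the curvature current $\theta_Q$ of the induced metric on $\det Q$ satisfies
\begin{equation}\label{eq: CW}
\theta_Q\wedge\omega^2=2\,e(P)\,\dvol_g,\qquad e(P):=\Tr(P\hat F_K)+|\del_KP|^2 .
\end{equation}
The second is the regularity theorem of Uhlenbeck-Yau \cite{UY, Pop}, which is local. It says that every self-adjoint projection $P\in W^{1,2}_{loc}$ with $P\dbar P=0$ arises in this way.

\begin{lem}\label{lem: degree}
Let $P\in W^{1,2}_{loc}(X^\circ)$ be a self-adjoint projection of $E_0$ of rank $0<q<n$ with $P\dbar P=0$, and let $Q$ be the corresponding quotient. Then $\det Q$ extends to a line bundle $\G$ on $X$, and
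\[
\lim_{\delta\to0}\,2\int_{X^\circ}\eta_\delta\,e(P)\,\dvol_{g_0}=\deg_{g_0}\G>0 .
\]
\end{lem}

\begin{proof}
Near $C_i$, the $q$-fold wedge products of the $m$ generators give sections $s_I$ of $\det Q$, not all zero. The divisor of such a section extends across the curve $C_i$ by the Remmert-Stein theorem. So $\det Q$ extends to a line bundle $\G$, and the $s_I$ extend by Hartogs' theorem. The map $E_0\to\mathcal Hom(\Lambda^{q-1}E_0,\det Q)$ has image $Q$. It extends to $\hat E\to\mathcal Hom(\Lambda^{q-1}\hat E,\G)$, because the target is reflexive. The image is a quotient of $\hat E$ with determinant $\G$, so $\deg_{g_0}\G>0$ by stability.

Write $\theta_Q=\theta+\ddb\varphi$ on $X^\circ$, where $\theta$ is the curvature form of a smooth metric on $\G$. Locally on $X$, the function $\varphi$ differs by a bounded amount from $\log\sum|s_I|^2$, formed from local generators as above. Hence $\varphi\in L^2(X)$, and the limit formula follows from \eqref{eq: CW} and \eqref{eq: cutoff}.
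\end{proof}

\subsection{Stability}
Suppose that $t_j\to0$ and that $E_{t_j}$ has a torsion-free quotient of rank $0<q<n$ and nonpositive degree. Let $P_j$ be its projection. By \eqref{eq: positive} we have $e(P_j)\geq0$ on $\{r\leq r_1\}$. So for $2\delta<r_1$,
\[
\int_{X_{t_j}}\eta_\delta\,e(P_j)\,\dvol\leq\int_{X_{t_j}}e(P_j)\,\dvol\leq0 .
\]
Since $\hat F_K$ is bounded on $\{r\geq\delta\}$, the $P_j$ are bounded in $W^{1,2}_{loc}$. A subsequence converges weakly in $W^{1,2}_{loc}$, and almost everywhere, to a projection $P$ of rank $q$ with $P\dbar P=0$. By lower semicontinuity $\int\eta_\delta\,e(P)\,\dvol_{g_0}\leq0$ for all small $\delta$. This contradicts Lemma~\ref{lem: degree}.

Thus $E_t$ is stable for small $t\neq0$. By the theorem of Li-Yau \cite{LY}, a stable bundle of degree zero on a compact Gauduchon manifold has a solution $H_t$ of \eqref{eq: hym}, unique up to scale. The function $\log\det H_t$ is harmonic, so we can normalize $\det H_t=1$.

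\subsection{The $C^0$ estimate}

\begin{prop}\label{prop: C0}
There is $C$ such that $H_t\leq CK$ on $X_t$ for all small $t\neq0$.
\end{prop}

\begin{proof}
Suppose that $m_j=\sup\Tr(K^{-1}H_{t_j})\to\infty$ with $t_j\to0$. Put $h_j=m_j^{-1}K^{-1}H_{t_j}$, so that $0<h_j\leq I$. Integrate \eqref{eq: UY} using the Gauduchon condition. By \eqref{eq: positive}, for $2\delta<r_1$ we get
\begin{equation}\label{eq: energy}
\int_{X_{t_j}}\eta_\delta\Big(|h_j^{-a/2}\del_Kh_j^a|^2+\Tr(h_j^a\hat F_K)\Big)\dvol\leq0 .
\end{equation}
So $h_j^a$ is bounded in $W^{1,2}_{loc}$, uniformly in $j$ and $a$. After passing to a subsequence, $h_j\to h_\infty$ almost everywhere, and $h_j^a\rightharpoonup h_\infty^a$ in $W^{1,2}_{loc}$ for each $a$. As $a\to0$, $h_\infty^a$ converges in the same two senses to the projection $P$ onto the image of $h_\infty$. From \eqref{eq: energy} we obtain $\int\eta_\delta\,e(P)\,\dvol_{g_0}\leq0$. This contradicts Lemma~\ref{lem: degree}, once we check its hypotheses.

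\smallskip
$\bullet$ \emph{The rank.} The function $\Tr P\in W^{1,2}_{loc}$ is integer valued, hence constant. Since $\det h_j\to0$ on compact sets, the rank is less than $n$. By \eqref{eq: UY} and \eqref{eq: positive}, $\Tr h_j$ is subharmonic on $\{r\leq r_1\}$. It therefore attains its maximum $1$ in $\{r\geq r_1\}$. On $\{r\geq r_1/2\}$ we have $\Delta\Tr h_j\geq-C\Tr h_j$, and the mean value inequality bounds the integral of $\Tr h_j$ over this set from below. So $h_\infty\not\equiv0$ and the rank is positive.

$\bullet$ \emph{Holomorphicity.} For $0<x\leq1$ and $b>0$ we have $1-x^b\leq(2b/a)x^{-a/2}$. Thus \eqref{eq: energy} gives
\[
\int\eta_\delta\,|(I-h_j^b)\del_Kh_j^a|^2\dvol\leq C_\delta\,(b/a)^2 .
\]
Let $j\to\infty$, then $b\to0$, then $a\to0$. We find $(I-P)\del_KP=0$. Taking adjoints and differentiating $P^2=P$ gives $P\dbar P=(\dbar P)(I-P)=0$.
\end{proof}

\subsection{Convergence}

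\begin{proof}[Proof of Theorem~\ref{thm: bundles}]
Near $p_i$ we have $(\det K)^{-1}=\sum|s_I|^2$, where the $s_I$ are the $n\times n$ minors of the generators. They extend holomorphically across $p_i$ and have no other common zero. By the Nullstellensatz $(\det K)^{-1}\geq C^{-1}r^M$ for some $M$. Together with Proposition~\ref{prop: C0} and $\det H_t=1$, this gives
\[
C^{-1}r^MK\leq H_t\leq CK .
\]
By Lemma~\ref{lem: interior}, every sequence $t_j\to0$ has a subsequence along which $H_t$ converges to a Hermitian-Yang-Mills metric on $E_0$ with these bounds and determinant one.

It remains to see that there is only one such metric. Given two, put $h=H_0^{-1}H_0'$. By \eqref{eq: logtr} and Lemma~\ref{lem: liouville}, $\log\Tr h$ is constant. Then $h$ is parallel by \eqref{eq: UY}. If it had two distinct eigenvalues, $E_0$ would split holomorphically into two summands. Both would have positive degree by Lemma~\ref{lem: degree}, which is impossible since $\det E_0$ is trivial. So $h=I$.
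\end{proof}

\section{The spectrum of the tangent cone}\label{sec: spec}

Let $\LL_t=-\nabla^*\nabla$ act on trace-free hermitian endomorphisms of $T^{1,0}V_t$. Since $g_{co,t}$ is Ricci-flat and K\"ahler, $\LL_t=2g_{co,t}^{j\bar k}\nabla_{\bar k}\nabla_j$. On the cone, radial parallel transport of endomorphisms agrees with dilation, and
\begin{equation}\label{eq: cone}
\LL_0=\del_r^2+5r^{-1}\del_r-r^{-2}\A,
\end{equation}
where $\A\geq0$ is the connection Laplacian on $L$. An eigenvalue $\nu$ of $\A$ gives harmonic sections of homogeneity $-2\pm\sqrt{4+\nu}$. The goal of this section is to prove

\begin{thm}\label{thm: spectrum}
The two lowest eigenvalues of $\A$ are $4x_1=\mu_1(\mu_1+4)$ and $4=\mu_2(\mu_2+4)$. The first eigenspace $\W$ has real dimension six, and its elements are invariant under the Reeb flow.
\end{thm}

\subsection{Reduction to matrices}
We complexify, and consider all trace-free endomorphisms. The group $G=SU(2)\times SU(2)$ acts transitively on $L$. The quotient by the Reeb field $\xi=J(r\del_r)$ is a Riemannian submersion $L\to\mathbb P^1\times\mathbb P^1$. The base has K\"ahler form $\ddb\log r=\frac13\ddb\log\|z\|^2$, so each factor is a round sphere of radius $1/\sqrt6$.

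Identify $T^{1,0}V_0$ with $(TV_0,J)$ and pull it back to $G$. It has a $G$-invariant unitary frame $e_0,e_1,e_2$, where $e_0=\del_r$ and $e_i$ is horizontal and tangent to the $i$-th sphere. Let $E_{ab}$ be the matrix units, and let $Y_i,Y_i'$ be the left-invariant fields, orthogonal to the maximal torus, which project to $e_i,Je_i$. Along their integral curves, $e_1$ and $e_2$ project to parallel fields on the base. Also $\nabla_Y\del_r=Y$ for $Y$ tangent to $L$. Therefore
\[
\nabla_{Y_i}=Y_i+(E_{i0}-E_{0i}),\qquad\nabla_{Y_i'}=Y_i'+\ii(E_{i0}+E_{0i}).
\]
Let $J^i_\pm,J^i_3$ be the usual generators of the $i$-th factor. In spin $j$, the operator $J_+^i$ raises the weight $m$ by one with coefficient $\sqrt{j(j+1)-m(m+1)}$, and $[J^i_+,J^i_-]=2J_3^i$. We may take $Y_i-\ii Y_i'=\sqrt6J^i_+$. On endomorphisms,
\[
D_i:=\nabla_{Y_i}-\ii\nabla_{Y_i'}=\sqrt6\,J_+^i+2\ad E_{i0}.
\]
Since $\nabla\xi=J$, the operator $\nabla_\xi$ acts on endomorphisms as the Lie derivative. The flow of $\xi$ is $z\mapsto e^{3\ii\tau/2}z$, so the eigenvalues of $\nabla_\xi$ are $\frac32\ii$ times an integer.

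Decompose by the Peter-Weyl theorem according to the spins $(j_1,j_2)$ and this integer $\ell$. With a suitable sign for $\ell$, the entry $h_{ab}$ has weights
\[
m_i=\tfrac\ell2-\delta_{ai}+\delta_{bi},\qquad\text{that is,}\qquad J_3^i=\tfrac\ell2-\ad E_{ii}.
\]
Indeed, a lower index $i$ has the same weight as a derivative along $Y_i-\ii Y_i'$. Weight spaces are one dimensional. So the multiplicity space consists of trace-free numerical matrices $(h_{ab})$, with $h_{ab}=0$ unless each $m_i$ is a weight in spin $j_i$. On it,
\begin{equation}\label{eq: A}
\A=\tfrac94\ell^2+\tfrac12\sum_{i=1}^2(D_iD_i^*+D_i^*D_i).
\end{equation}
Put $i'=3-i$. Using $\ad I=0$, we compute
\begin{equation}\label{eq: commutator}
[D_i,D_i^*]=12J_3^i+4\ad(E_{ii}-E_{00})=6\ell+4\ad(E_{i'i'}-E_{ii}).
\end{equation}

\subsection{The lowest eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm: spectrum}]
By \eqref{eq: commutator}, $\sum_i[D_i,D_i^*]=12\ell$. Hence $\A\geq\frac94\ell^2+6|\ell|>4$ when $\ell\neq0$.

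Now let $\ell=0$, so that $j_1,j_2$ are integers, and put $q_i=\sqrt{6j_i(j_i+1)}$. The quadratic form of \eqref{eq: A} has three parts. The part coming from $J_\pm$ alone is
\[
Q_1=\sum_{a,b}(q_1^2+q_2^2-6m_1^2-6m_2^2)|h_{ab}|^2 .
\]
The part coming from the commutators alone is
\[
Q_2=2\sum_i\big(|[E_{i0},h]|^2+|[E_{0i},h]|^2\big)=4\alpha_0^2+6\alpha_1^2+4\alpha_2^2,
\]
where
\[
\alpha_0^2=\sum_i|h_{00}-h_{ii}|^2,\quad\alpha_1^2=\sum_i(|h_{i0}|^2+|h_{0i}|^2),\quad\alpha_2^2=|h_{12}|^2+|h_{21}|^2 .
\]
Note that $\alpha_0^2\leq3\sum_a|h_{aa}|^2$. The mixed part is $4\sqrt6\sum_i{\rm Re}\langle J_+^ih,[E_{i0},h]\rangle$. Adding the three, we obtain
\begin{equation}\label{eq: form}
\begin{aligned}
\langle\A h,h\rangle={}&(q_1^2+q_2^2)|h|^2+4\alpha_0^2-8\alpha_2^2\\
&+4\sum_iq_i\,{\rm Re}\Big[(h_{00}-h_{ii})\overline{(h_{i0}-h_{0i})}+h_{ii'}\overline{h_{0i'}}-h_{i'i}\overline{h_{i'0}}\Big].
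\end{aligned}
\end{equation}

$\bullet$ \emph{Case $\max\{j_1,j_2\}\geq2$.} Here $Q_1\geq30|h|^2$ and $Q_2\leq12|h|^2$. The triangle inequality in \eqref{eq: A} gives $\A\geq(\sqrt{30}-\sqrt{12})^2>4$.

$\bullet$ \emph{Case $(1,1)$.} Here $q_1=q_2=\sqrt{12}$. By Cauchy-Schwarz, the second line of \eqref{eq: form} is at least $-8\sqrt6\,\alpha_1(\alpha_0+\alpha_2)$. Completing squares,
\[
\langle\A h,h\rangle-4|h|^2\geq\tfrac{32}3\alpha_0^2+20\alpha_1^2+12\alpha_2^2-8\sqrt6\,\alpha_1(\alpha_0+\alpha_2)\geq(20-9-8)\alpha_1^2\geq0 .
\]

$\bullet$ \emph{Case $(0,0)$.} Here $h$ is diagonal. In the orthonormal coordinates $u=(h_{11}-h_{22})/\sqrt2$ and $v=(2h_{00}-h_{11}-h_{22})/\sqrt6$, the form is $4|u|^2+12|v|^2$. The eigenvalues are $4$ and $12$.

$\bullet$ \emph{Cases $(1,0)$ and $(0,1)$.} By symmetry we treat $(1,0)$. The only off-diagonal entries are $h_{10}$ and $h_{01}$. The coordinate $(h_{10}+h_{01})/\sqrt2$ decouples, with eigenvalue $12$. Put $w=(h_{10}-h_{01})/\sqrt2$, and note that $h_{00}-h_{11}=(\sqrt3v-u)/\sqrt2$. In the coordinates $(u,v,w)$, the form \eqref{eq: form} has matrix
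\begin{equation}\label{eq: matrix}
4\begin{pmatrix}4&0&-\sqrt3\\0&6&3\\-\sqrt3&3&3\end{pmatrix}.
\end{equation}
Its eigenvalues are $4x$, where $x^3-13x^2+42x-18=0$. This cubic changes sign on $(0,1)$, $(4,5)$ and $(5,9)$.

\smallskip
So the only eigenvalue below $4$ is $4x_1$. Its complex eigenspace is one copy of each of the representations $(1,0)$ and $(0,1)$. Since $\A$ commutes with taking adjoints, the hermitian part has real dimension six.
\end{proof}

We extend elements of $\W$ to the cone by dilation. The next lemma is the source of the optimality in Theorem~\ref{thm: optimal}.

\begin{lem}\label{lem: nonzero}
Let $F$ be the curvature of $g_{co,0}$. If $\sigma\in\W$ and $b\in\mathbb R$ are nonzero, then $\del\dbar\Tr(r^b\sigma F)$ does not vanish identically along any level set of $r$.
\end{lem}

\begin{proof}
The curvature of a K\"ahler cone vanishes when contracted with $\del_r$ or $\xi$. So the $\mathbb C^*$-invariant form $\psi=\Tr(\sigma F)$ is pulled back from $\mathbb P^1\times\mathbb P^1$. Contracting $\del\dbar(r^b\psi)$ with $r\del_r$ and $\xi$ gives a nonzero multiple of $b^2r^b\psi$. It therefore suffices to show that $\psi\neq0$.

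By \eqref{eq: commutator} with $\ell=0$, $F(e_1,Je_1)$ is a nonzero multiple of $E_{11}-E_{22}$. Thus $\psi(e_1,Je_1)$ is a nonzero multiple of $\sigma_{11}-\sigma_{22}$. No eigenvector of \eqref{eq: matrix} has $u=0$. Hence the equivariant map $\sigma\mapsto\sigma_{11}-\sigma_{22}$ is nonzero on both irreducible summands of $\W\otimes\mathbb C$. They are not isomorphic, so the map is injective.
\end{proof}

\section{Quantitative convergence to the local model}\label{sec: decay}

In this section $0<|t|<1$ and $B_\rho=V_t\cap\{r\leq\rho\}$. Theorem~\ref{thm: main} will follow from a local statement.

\begin{thm}\label{thm: local}
Let $g$ be a hermitian metric on $B_3$ with $A^{-1}g_{co,t}\leq g\leq Ag_{co,t}$ and $g-g_{co,t}=O(r^\kappa)$, where $\kappa\geq\mu_1$. Let $s$ be trace-free and hermitian. Suppose that $g_{co,t}e^s$ is Hermitian-Yang-Mills with respect to $g$, and that $|s|\leq A$ on $\{r=3\}$. Then on $B_1$:
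\begin{itemize}
\item[$(i)$] $s=O(r^{\beta_0})$ for every $0<\beta_0<\mu_1$;
\item[$(ii)$] if $\mu_1<\beta<\min\{\kappa,\mu_2\}$, then $s=\Sigma_t\sigma+O(r^\beta)$ for some $\sigma\in\W$ with $|\sigma|\leq C$.
\end{itemize}
The constants depend only on $A$, the exponents and the bounds for $g$.
\end{thm}

\subsection{Harmonic endomorphisms of the smoothing}

\begin{lem}\label{lem: Sigma}
For $\sigma\in\W$ there is a unique solution $\Sigma_t\sigma$ of $\LL_ts=0$ on $V_t$ such that $\Sigma_t\sigma-r^{\mu_1}\sigma\to0$ at infinity. It is linear in $\sigma$, and $S_\rho^*\Sigma_t\sigma=\rho^{\mu_1}\Sigma_{t/\rho^3}\sigma$. For $|\sigma|\leq1$ we have $\Sigma_t\sigma=O(r^{\mu_1})$ on $V_t$, and
\begin{equation}\label{eq: Sigma}
\Sigma_t\sigma=r^{\mu_1}\sigma+|t|\,O(r^{\mu_1-3})\quad\text{on }\{r^3\geq2|t|\}.
\end{equation}
\end{lem}

\begin{proof}
Uniqueness follows from Kato's inequality $2\Delta_{g_{co,t}}|s|\geq-|\LL_ts|$ and the maximum principle. It implies linearity and the scaling law. By the homotheties $z\mapsto\zeta z$ we may assume $t=1$.

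Transplant $r^{\mu_1}\sigma$ by $\Phi_1$, project it to the trace-free hermitian endomorphisms, and cut it off on a compact set. The result $\tilde s$ satisfies $\LL_1\tilde s=O(r^{\mu_1-5})$. On an asymptotically conical manifold of real dimension six, the scalar Laplacian is invertible from weight $a$ to weight $a-2$ for $-4<a<0$; see \cite[Section 2]{CH}. So there is $\psi=O(r^{\mu_1-3})$ with $\Delta_{g_{co,1}}\psi=-r^{\mu_1-5}$, and $\psi>0$ by the maximum principle. Solve $\LL_1v=-\LL_1\tilde s$ on $B_R$ with zero boundary values. Kato's inequality gives $|v|\leq C\psi$, independently of $R$. Let $R\to\infty$ and put $\Sigma_1\sigma=\tilde s+v$. The Schauder estimates give the derivative bounds.
\end{proof}

\subsection{The linear estimate}

\begin{prop}\label{prop: linear}
Let $0<\beta<\mu_2$ with $\beta\neq\mu_1$. Suppose that $|s|\leq1$ and $|\LL_ts|\leq r^{\beta-2}$ on $B_1$. Then there is $\sigma\in\W$, equal to zero if $\beta<\mu_1$, such that $|\sigma|\leq C$ and $|s-\Sigma_t\sigma|\leq Cr^\beta$ on $B_1$. The constant $C$ depends only on $\beta$.
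\end{prop}

\begin{proof}
We use a Campanato iteration. The claim is that there are $\theta\in(0,\frac12)$, $\epsilon\in(0,\theta^3)$ and $C_0$ with the following property. If $|t|\leq\epsilon$, and $|s|\leq1$ and $|\LL_ts|\leq\epsilon r^{\beta-2}$ on $B_1$, then
\begin{equation}\label{eq: step}
|s-\Sigma_t\sigma|\leq\theta^\beta\quad\text{on }B_\theta
\end{equation}
for some $|\sigma|\leq C_0$, with $\sigma=0$ if $\beta<\mu_1$.

First let $s_\infty$ solve $\LL_0s_\infty=0$ on $V_0\cap\{0<r<1\}$ with $|s_\infty|\leq1$. Expand it in eigensections of $\A$. Boundedness excludes the negative homogeneities. Theorem~\ref{thm: spectrum} and interior estimates then give $|s_\infty-r^{\mu_1}\sigma|\leq C_0r^{\mu_2}$ for $r\leq\frac12$, with $|\sigma|\leq C_0$ and $C_0$ universal. If $\beta<\mu_1$, replace $\sigma$ by $0$. In either case we can fix $\theta$, depending only on $\beta$, so that $|s_\infty-r^{\mu_1}\sigma|\leq\frac14\theta^\beta$ on $\{r=\theta\}$.

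Suppose that the claim fails for a sequence $(\epsilon_j,t_j,s_j)$ with $\epsilon_j\to0$. By interior $W^{2,p}$ estimates, $s_j$ subconverges locally uniformly to such an $s_\infty$. By \eqref{eq: Sigma}, $|s_j-\Sigma_{t_j}\sigma|\leq\frac12\theta^\beta$ on $\{r=\theta\}$ for large $j$. By Kato's inequality and \eqref{eq: barrier}, the function $|s_j-\Sigma_{t_j}\sigma|+C\epsilon_jr^\beta$ is subharmonic on $B_\theta$. So \eqref{eq: step} holds for large $j$, and the claim is proved.

Now replace $s$ by $\epsilon s$. Put $s_0=s$ and $t_m=t\theta^{-3m}$. As long as $|t_m|\leq\epsilon$, let $\sigma_m$ be given by the claim and define
\[
s_{m+1}=\theta^{-\beta}S_\theta^*(s_m-\Sigma_{t_m}\sigma_m).
\]
This section satisfies the same two bounds on $V_{t_{m+1}}$. Let $M$ be the first index with $|t_M|>\epsilon$. For $m\leq M$ we obtain
\[
|s-\Sigma_t\tau_m|\leq\theta^{m\beta}\ \text{ on }B_{\theta^m},\qquad\tau_m=\sum_{l<m}\theta^{l(\beta-\mu_1)}\sigma_l .
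\]
Take $\sigma=\tau_M$. Then $|\sigma-\tau_m|\leq C\theta^{m(\beta-\mu_1)}$, so $|s-\Sigma_t\sigma|\leq C\theta^{m\beta}$ on $B_{\theta^m}$ for all $m\leq M$. Since $r\geq|t|^{1/3}>\epsilon^{1/3}\theta^M$ on $V_t$, this proves the proposition.
\end{proof}

\subsection{The nonlinear estimate}
Let $F$ be the curvature of $g_{co,t}$. The Hermitian-Yang-Mills equation for $g_{co,t}e^s$ reads
\begin{equation}\label{eq: nonlinear}
2g^{j\bar k}\nabla_{\bar k}(e^{-s}\nabla_je^s)=f,\qquad f:=2\ii\Lambda_\omega F=O(r^{\kappa-2}).
\end{equation}
The bound for $f$ holds because $g_{co,t}$ is Ricci-flat and $F=O(r^{-2})$. When $s$ is bounded, we can rewrite this as
\begin{equation}\label{eq: linearized}
\LL_ts=f+R,\qquad|R|\leq C\big((|s|+r^\kappa)|\nabla^2s|+|\nabla s|^2\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: local}]
There are four steps.

\smallskip
$\bullet$ \emph{Step 1: boundedness.} By \eqref{eq: logtr} and \eqref{eq: barrier}, the function
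\[
w=\log\Tr e^s+Cr^\kappa
\]
is subharmonic with respect to $g$ for large $C$. As $\Tr s=0$, the maximum principle bounds $|s|$ on $B_3$. Lemma~\ref{lem: interior} then gives $s=O(1)$ on $B_2$.

We have $e^{-s}\nabla e^s=\Xi\nabla s$, where $\Xi=(1-e^{-\ad s})/\ad s$ has bounded inverse. So \eqref{eq: nonlinear} is a linear system $2g^{j\bar k}\nabla_{\bar k}\nabla_js+O(r^{-1})*\nabla s=\Xi^{-1}f$. The Schauder estimates give
\begin{equation}\label{eq: schauder}
r^k|\nabla^ks|(x)\leq C_k\Big(\sup_{B_{2r(x)}}|s|+r(x)^\kappa\Big),\qquad x\in B_1 .
\end{equation}

$\bullet$ \emph{Step 2: smallness.} We claim that for each $\epsilon>0$ there is a uniform $\rho>0$ with $|s|\leq\epsilon$ on $B_{2\rho}$. Otherwise there are solutions $(t_j,g_j,s_j)$ with the same bounds, and points $x_j$ with $r(x_j)\to0$ and $|s_j(x_j)|\geq\epsilon$. In particular $t_j\to0$, and $w_j(x_j)\geq\log3+\epsilon'$ for some fixed $\epsilon'>0$.

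Pass to a limit $(g_0,s_0,w_0)$ on $V_0\cap\{0<r<2\}$. By the maximum principle on $V_{t_j}$, the function $\rho\mapsto\max_{r=\rho}w_0$ is nondecreasing. Its limit $m$ as $\rho\to0$ is at least $\log3+\epsilon'$. Along a sequence $\rho\to0$, $S_\rho^*s_0$ converges to a section $s_\infty$ on $V_0\setminus\{0\}$, and $g_{co,0}e^{s_\infty}$ is Hermitian-Yang-Mills with respect to $g_{co,0}$.

The subharmonic function $\Tr e^{s_\infty}$ has maximum $e^m$ on every level set of $r$, so it is constant. By \eqref{eq: UY}, $s_\infty$ is parallel. By Theorem~\ref{thm: spectrum} it vanishes. Thus $m=\log3$, a contradiction.

$\bullet$ \emph{Step 3: proof of $(i)$.} Take $\epsilon$ and $\rho\leq1$ as in Step 2. If $|t|\geq\rho^3$, then $r\geq\rho$ and Step 1 suffices. Otherwise put $M=\sup_{B_{2\rho}}r^{-\beta_0}|s|$, which is finite because $t\neq0$. By \eqref{eq: schauder}, on $B_\rho$ we have
\[
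|s|+r|\nabla s|+r^2|\nabla^2s|\leq C\min\{(M+1)r^{\beta_0},\ \epsilon+\rho^\kappa\}.
\]
Then \eqref{eq: linearized} gives $r^{2-\beta_0}|\LL_ts|\leq C+C(\epsilon+\rho^\kappa)M$. Proposition~\ref{prop: linear}, rescaled to $B_\rho$, yields
\[
M\leq C\rho^{-\beta_0}+C(\epsilon+\rho^\kappa)M,
\]
with $C$ independent of $\epsilon$ and $\rho$. Fixing $\epsilon$, and then $\rho$, small enough bounds $M$. Now $(i)$ follows from \eqref{eq: schauder}.

$\bullet$ \emph{Step 4: proof of $(ii)$.} Since $2\mu_1>\mu_2$, we can choose $\beta_0<\mu_1$ with $2\beta_0>\beta$. By $(i)$ we have $R=O(r^{2\beta_0-2})$, and so $\LL_ts=O(r^{\beta-2})$. Apply Proposition~\ref{prop: linear}, and then the Schauder estimates for $s-\Sigma_t\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\E$ be the kernel of $dt:T\X\to\mathcal O_{\X}$. It is coherent, its determinant on $\X^\circ$ is $K_{\X}^{-1}$, and $\hat E=T^{1,0}X$. Theorem~\ref{thm: bundles} gives stability, the metrics $H_t$, and their convergence to $H_0$.

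On $U_i$ write $\Omega_t=u_i\Omega_{co,t}$, where $u_i$ is a nowhere vanishing holomorphic function of $z\in\mathbb C^4$. Since $\|\Omega_t\|_{H_t}=1$, there is a constant $d_i$, independent of $t$, such that
\begin{equation}\label{eq: defs}
H_t=d_i\,|u_i/u_i(0)|^{2/3}\,g_{co,t}\,e^{s_t},\qquad\Tr s_t=0 .
\end{equation}
The scalar factor $|u_i/u_i(0)|^{2/3}$ is $1+O(r^{3/2})$. Its logarithm is pluriharmonic, so $g_{co,t}e^{s_t}$ is Hermitian-Yang-Mills with respect to $c_i^{-1}g_t$. Convergence to $H_0$ bounds $s_t$ on $\{r=3\}$. Theorem~\ref{thm: local} gives $s_t=\Sigma_t\sigma_{i,t}+O(r^\beta)$. As $\beta<2\mu_1<\frac32$, this implies \eqref{eq: expansion} and \eqref{eq: sharp}.

Finally, by \eqref{eq: Sigma} any limit $\sigma_i$ of the bounded family $\sigma_{i,t}$ satisfies
\begin{equation}\label{eq: s0}
s_0=r^{\mu_1}\sigma_i+O(r^\beta).
\end{equation}
So $\sigma_i$ is determined by $H_0$, and hence by $g_0$.
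\end{proof}

\section{Perturbation of the background metric}\label{sec: pert}

In this section we prove Theorem~\ref{thm: optimal}. Part $(i)$ is immediate. By \eqref{eq: expansion} and \eqref{eq: Sigma}, the trace-free part of $g_{co,t}^{-1}(H_t-d\,g_{co,t})$ equals
\[
d_i\,r^{\mu_1}\big(\sigma_{i,t}+|t|\,O(r^{-3})+O(r^{\beta-\mu_1})\big),
\]
and $\sigma_{i,t}\to\sigma_i\neq0$. For part $(ii)$ we need a formula for $\sigma_i$.

\subsection{The leading coefficient}
For $\tau\in\W$ put $y(r)=\int_L\Tr(s_0(r,\cdot)\tau)$. By \eqref{eq: cone},
\[
\frac d{dr}\Big(r^{1-\mu_1}y'+(4+\mu_1)r^{-\mu_1}y\Big)=r^{1-\mu_1}\int_L\Tr\big((\LL_0s_0)\tau\big).
\]
Integrate from $0$ to $1$, using \eqref{eq: s0} and \eqref{eq: linearized}. With $G_\tau=r^{-4-\mu_1}\tau$ we get
\begin{equation}\label{eq: green}
(2\mu_1+4)\langle\sigma_i,\tau\rangle_{L^2(L)}=y'(1)+(4+\mu_1)y(1)-\int_{r\leq1}\Tr\big((f+R)G_\tau\big)\dvol_{g_{co,0}} .
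\end{equation}

Let $\gamma_i$ be a real $(1,1)$ form with compact support in $\{1<r<2\}\subset\mathbb C^4$. Define $b(\gamma_i)\in\W$ by
\[
(2\mu_1+4)\langle b(\gamma_i),\tau\rangle_{L^2(L)}=-\int_{V_0}\Tr(G_\tau\,\ii F)\wedge\ddb\gamma_i .
\]
Integration by parts and Lemma~\ref{lem: nonzero} show that no $\tau\neq0$ is orthogonal to the image of $b$. So we can fix a finite dimensional space $\Gamma$ of tuples $\gamma=(\gamma_1,\dots,\gamma_N)$ which $b$ maps isomorphically onto $\W^N$.

\subsection{Prescribing the coefficient}

\begin{proof}[Proof of Theorem~\ref{thm: optimal} $(ii)$]
Let $\sigma=(\sigma_1,\dots,\sigma_N)$, and let $\sigma'\in\W^N$ be the desired value. Let $\mathcal B\subset\Gamma$ be a closed ball centered at $b^{-1}(\sigma'-\sigma)$. For $\gamma\in\mathcal B$ and small $\delta>0$ define
\[
(\omega_t^{\delta,\gamma})^2=\omega_t^2+\sum_ic_i^2\,\ddb\gamma_i^\delta\big|_{X_t},\qquad\gamma_i^\delta=\delta^{4+\mu_1}S_{1/\delta}^*\gamma_i .
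\]
The perturbation is supported in $\{\delta<r<2\delta\}$, and by scaling it is $O(r^{\mu_1})$, uniformly in $\delta$ and $\gamma$. So the right-hand side is positive, and it has a unique positive square root \cite{Mich}. Each family $g_t^{\delta,\gamma}$ is conical of rate $\kappa$, and these families are conical of rate $\mu_1$ with uniform constants. The degree is unchanged, by Stokes' theorem. Let $\sigma^{\delta,\gamma}\in\W^N$ be the coefficients given by Theorem~\ref{thm: main}. We claim that
\begin{equation}\label{eq: continuous}
(\delta,\gamma)\longmapsto\sigma^{\delta,\gamma}-b(\gamma)
\end{equation}
is continuous, and extends continuously to $\delta=0$ with value $\sigma$.

Let $(\delta_j,\gamma^j)\to(\delta,\gamma)$, and write $g^j_t$, $H^j_t$ for the corresponding metrics. Set $g_t^{0,\gamma}=g_t$. Choose distinct $t_j\to0$ so small that $g^j_{t_j}$ and $H^j_{t_j}$ are within $1/j$ of $g_0^j$ and $H_0^j$ in $C^j(\{r\geq1/j\})$. Then the sequence $g^j_{t_j}$ is itself a conical family of rate $\mu_1$, with limit $g_0^{\delta,\gamma}$. Theorem~\ref{thm: bundles} shows that $H_0^j\to H_0^{\delta,\gamma}$ smoothly on compact sets.

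Now consider \eqref{eq: green}, formed with the metric $c_i^{-1}g_0^j$. The boundary terms converge. Fix $\mu_1/2<\beta_0<\mu_1$. Theorem~\ref{thm: local} $(i)$, with $t\to0$, gives $|R|\leq Cr^{2\beta_0-2}$ uniformly in $j$. Since $f=6\ii F\wedge\omega^2/\omega^3$ and $F\wedge\omega_{co,0}^2=0$, we have
\[
f=\frac{\ii F\wedge\ddb(\gamma^j_i)^{\delta_j}}{\dvol_{g_{co,0}}}+f',\qquad|f'|\leq C\big(r^{\kappa-2}+r^{2\mu_1-2}\big).
\]
By scale invariance, the first term contributes exactly $b(\gamma_i^j)$ to the coefficient. The terms $f'$ and $R$ converge pointwise. If $\delta=0$, their limits are the terms $f$ and $R$ of the unperturbed metric. As $\kappa$ and $2\beta_0$ exceed $\mu_1$, the bounds above are integrable against $|G_\tau|\,r^5dr$. The claim follows by dominated convergence.

Thus for small $\delta$ the map $\gamma\mapsto\sigma^{\delta,\gamma}$ is continuous on $\mathcal B$ and uniformly close to $\gamma\mapsto\sigma+b(\gamma)$. Hence $\gamma\mapsto\gamma-b^{-1}(\sigma^{\delta,\gamma}-\sigma')$ maps $\mathcal B$ to itself. By Brouwer's theorem it has a fixed point, at which $\sigma^{\delta,\gamma}=\sigma'$. The change in the metric is at most $C\delta^{\mu_1}$, and $\delta$ can be taken arbitrarily small.
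\end{proof}

\subsection{The anomaly}
If $g_t$ is balanced, then $\check g_t=\|\Omega_t\|^{-2}_{\omega_t}g_t$ solves \eqref{eq: bal}, and $(\check g_t,H_t)$ solves \eqref{eq: hym}. The expansion measures how far this pair is from solving \eqref{eq: anom}.

\begin{cor}\label{cor: anomaly}
In the setting of Theorem~\ref{thm: main}, fix $\alpha'\neq0$ and let $\mathcal D_t$ be the left-hand side of \eqref{eq: anom} for $(\check g_t,H_t)$. Then $\mathcal D_t=O(r^{\mu_1-4})$ near the nodes. If some $\sigma_i\neq0$, then $\sup_{X_t}|\mathcal D_t|_{g_t}$ is comparable to $|t|^{(\mu_1-4)/3}$ as $t\to0$.
\end{cor}

\begin{proof}
Assume $\kappa\leq1$. Near $p_i$, the metric $\check g_t$ is a constant multiple of $g_{co,t}$ up to $O(r^\kappa)$. So $\ddb\check\omega_t$ and $Rm_{\check g_t}-F$ are $O(r^{\kappa-2})$. By \eqref{eq: defs}, $F_{H_t}=F+\dbar\del s_t+O(r^{2\mu_1-2})$. The Bianchi identity now gives
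\[
\mathcal D_t=\frac{\alpha'}2\,\dbar\del\Tr\big((\Sigma_t\sigma_{i,t})F\big)+O(r^{\beta-4}).
\]
This proves the upper bounds. For the lower bound, use \eqref{eq: Sigma} and Lemma~\ref{lem: nonzero} on $\{r=A|t|^{1/3}\}$, with $A$ large and fixed.
\end{proof}

\appendix

\section{A gluing construction for Gauduchon metrics}

We prove Proposition~\ref{prop: gluing} by a variant of the Fu-Li-Yau construction \cite{FLY}. We remove $\omega^2$ near each curve and add a closed form which is conical there. The modification is local, so we work near one curve.

Let $U=\{r<2\}\subset X$. It maps properly to a Stein space with fibers of dimension at most one, so $H^q(U,\Omega^p)=0$ for $q\geq2$. The $(3,2)$ form $\del\omega^2$ is $\dbar$-closed, and hence equals $\dbar\alpha_1$ with $\alpha_1$ of type $(3,1)$. The conjugate vanishing gives $\alpha_1=\del\alpha_2$. Then $\omega^2+\dbar\alpha_2$ is $\del$-closed, and hence $\del$-exact. Taking real parts, we find a smooth $(2,1)$ form $\zeta$ on $U$ with
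\[
\omega^2=\dbar\zeta+\del\bar\zeta .
\]
A $3$-form contains at most two of $dx,d\bar x$, so $|\zeta|_{g_{co,0}}\leq Cr^{-3/2}$ on $\{r\leq1\}$ by \eqref{eq: smoothforms}. Put $\chi_\delta=\chi(r/\delta)$ and
\[
\Psi=\omega^2-\dbar(\chi_\delta\zeta)-\del(\chi_\delta\bar\zeta).
\]
This form is $\del\dbar$-closed, vanishes for $r\leq\delta$, and equals $\omega^2$ for $r\geq2\delta$. In between, $\Psi\geq-C_1\delta^{-5/2}\omega_{co,0}^2$ with $C_1$ independent of $\delta$.

Let $y=\log r$ and $\omega^T=\ddb y\geq0$, and normalize $d^c$ by $dd^c=\ddb$. For a function $a(y)$ consider the closed form
\[
\Theta=d\big(a\,d^cy\wedge\omega^T\big)=a\,(\omega^T)^2+a'\,\ii\del y\wedge\dbar y\wedge\omega^T .
\]
It is semipositive where $a,a'\geq0$, and it equals $\omega_{co,0}^2$ where $a=r^4$. Choose $a$ nondecreasing on $\{r\leq\frac12\}$, with $a=r^4$ for $r\leq2\delta$ and $a=(3\delta)^4\chi(2r)$ for $r\geq4\delta$. We check that
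\[
\Psi_0=\Psi+(C_1+1)\delta^{-5/2}\Theta
\]
is positive when $\delta$ is small.

\smallskip
$\bullet$ Region $\{0<r\leq2\delta\}$. Here $\Psi_0\geq\delta^{-5/2}\omega_{co,0}^2$. For $r\leq\delta$ it is a constant multiple of $\omega_{co,0}^2$.

$\bullet$ Region $\{2\delta\leq r\leq\frac12\}$. Here $\Theta\geq0$, so $\Psi_0\geq\omega^2$.

$\bullet$ Region $\{r\geq\frac12\}$. Here $|\Psi_0-\omega^2|_\omega\leq C\delta^{3/2}$.

\smallskip
Fix such a $\delta$. Then $\Psi_0=\omega_0^2$ for a Gauduchon metric $g_0$ on $X^\circ$ which equals $c_ig_{co,0}$ near $p_i$.

Let $\theta$ be a smooth closed $(1,1)$ form on $X$. Stokes' theorem gives $\int\theta\wedge\Psi=\int\theta\wedge\omega^2$. It also turns $\int_{r\geq\epsilon}\theta\wedge\Theta$ into a boundary term, which is at most $C\epsilon^4$ by \eqref{eq: smoothforms}. Hence $\deg_{g_0}=\deg_\omega$.

Finally, extend $g_0$ to a smooth family of hermitian metrics $g_t'$ on the fibers of $\X^\circ$. Near $p_i$ set
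\[
g_t=\chi(4r/\delta)\,c_ig_{co,t}+\big(1-\chi(4r/\delta)\big)g_t',
\]
and set $g_t=g_t'$ elsewhere. This is a conical family of rate $1$ with limit $g_0$. \qed

\end{document}
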